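\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{ass}{Assumption A}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\renewcommand{\labelenumi}{\roman{enumi})}

\newcommand\R{\mathbf{R}}
\newcommand\Z{\mathbf{Z}}
\newcommand\N{\mathbf{N}}
\newcommand\PP{\mathbf{P}}
\newcommand\D{\mathcal{D}}
\newcommand\dx{\,\mathrm{d}}
\newcommand\eps{\varepsilon}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\sprod[1]{\langle#1\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof of Pesin's Formula\\ for Random Dynamical Systems on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

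\begin{document}
\maketitle

\begin{abstract}
By a theorem of Biskamp, the entropy of a random dynamical system on $\R^d$ with an absolutely continuous invariant probability measure equals the mean sum of its positive Lyapunov exponents, provided certain logarithmic moments are finite. We give a short proof. The estimate from below comes from a single change of variables, which parametrizes a tube around the manifold of orbit segments. It needs no stable manifolds and, unlike Ma\~n\'e's method, no invariant splitting and no graph transform. The proof requires fewer moment conditions than the original one, and the maps need not be invertible.
\end{abstract}

\section{Introduction}

An observer who follows an orbit with finite precision keeps learning more about its starting point, and entropy is the rate at which this information arrives. In a smooth system the source of the information is the stretching of small distances, whose rates are the positive Lyapunov exponents.

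Ruelle \cite{Ruelle78} showed that on a compact manifold the entropy is at most the mean sum of these exponents. Pesin \cite{Pesin77} proved equality for smooth invariant measures, by means of stable manifolds and their absolute continuity. The simplest earlier proof known to us is that of Ma\~n\'e \cite{Mane81}, which avoids stable manifolds. It selects a compact set on which the Oseledets splitting is continuous and the growth rates are uniform, and slices a dynamical ball into graphs over the unstable space. A graph transform controls the slopes of these graphs between returns to the compact set, and their Jacobians are then compared with the unstable Jacobian. The recent work of Bru\'e, Colombo and Johansson \cite{BCJ26} on non-smooth maps follows this method too.

For compositions of independent random diffeomorphisms of a compact manifold, with entropy in the sense of Kifer \cite{Kifer86}, the formula is proved in \cite{Ledrappier88} and \cite{Liu95}. For deterministic non-invertible maps see \cite{Liu98}. Without compactness even Ruelle's inequality can fail \cite{Riquelme15}, and sufficient conditions for it are given in \cite{Bargen10}, \cite{Liao20} and \cite{Lian26}. Biskamp \cite[Theorem 3.8]{Biskamp12} established the formula for random diffeomorphisms of $\R^d$ under five integrability assumptions. His proof carries the stable manifold theory of \cite{Liu95} over to $\R^d$ and relies on an absolute continuity theorem from a companion paper.

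Here we prove Biskamp's theorem by a different argument. The orbit segments $(x_0,\dots,x_n)$ form a $d$-dimensional submanifold of $\R^{d(n+1)}$. We take the piece that follows a given itinerary of small cubes and thicken it in the normal directions. By Taylor's formula this tube does not overlap itself, however large $n$ is. Its Jacobian is at least a constant times the \emph{square} of the largest volume expansion in $n$ steps. On the other hand, the tube lies in a product set whose volume contains each one-step expansion only \emph{once}. Comparing the two volumes bounds the entropy from below by twice the mean sum of the positive exponents, minus the mean logarithmic one-step expansion, minus a constant. Applied to a high iterate of the system, this bound becomes sharp.

The only ergodic theorems needed are Birkhoff's theorem and the convergence of singular values that defines the exponents. No stable or unstable direction is ever chosen, so Pesin sets, Lyapunov norms, cones and return times do not appear. Neither do the natural extension and the Shannon--McMillan--Breiman theorem.

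Several ingredients are borrowed. Partitions adapted to a radius with integrable logarithm, and the comparison of the invariant measure with volume on their cells, come from \cite{Mane81}. The estimate from above is Ruelle's counting argument, whose random versions are in \cite{Bahnmueller95} and \cite{Bargen10}; boxes of variable size are used for this purpose in \cite{Liao20}. Gromov \cite{Gromov03} used the volume of the manifold of orbit segments to bound topological entropy from above. Computing the volume of a tube in which nearest points are unique is classical \cite{Federer59}, and our normal coordinates are the Lagrange multipliers of least squares shadowing \cite{Farmer91}. The Gram matrix of a linearized orbit also appears in the local covering estimates of \cite{DN26}. What we have not found in the literature is the tube estimate, Proposition \ref{prop:tube}, and its use for Pesin's formula.

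Section \ref{sec:prelim} recalls standard facts, and Section \ref{sec:rds} introduces the setting and states the theorem. The tube estimate is proved in Section \ref{sec:tube}. Section \ref{sec:partition} constructs one partition that serves for both inequalities, and these are derived in Section \ref{sec:proof}.

We stress that the argument uses bounds on second derivatives, which are among the hypotheses of \cite{Biskamp12}. We make no claim about maps with merely H\"older continuous derivative, to which Ma\~n\'e's method also applies.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conditional Entropy}

All partitions in this article are measurable and at most countable, and $\alpha(x)$ is the cell of $\alpha$ containing $x$. For a Borel probability measure $\mu$ on $\R^d$ put
\[
H_\mu(\alpha|\beta):=\int\log\frac{\mu(\beta(x))}{\mu(\alpha(x)\cap\beta(x))}\dx\mu(x)\in[0,+\infty],
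\]
and write $H_\mu(\alpha)$ if $\beta$ is trivial. The following properties are standard, see \cite{Rohlin67}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item $H_\mu(\alpha|\beta)$ increases when $\alpha$ is refined and decreases when $\beta$ is refined, and $H_\mu(\alpha\vee\beta|\gamma)=H_\mu(\beta|\gamma)+H_\mu(\alpha|\beta\vee\gamma)$.
\item $H_\mu(\alpha|\beta)\le\int\log\#\{A\in\alpha:A\cap\beta(x)\ne\emptyset\}\dx\mu(x)$.
\item If $H_\mu(\alpha|\beta)<\infty$ and $(\zeta_l)$ is an increasing sequence of partitions generating the Borel sets, then $H_\mu(\alpha|\beta\vee\zeta_l)\searrow0$.
\end{enumerate}
\end{lemma}

\subsection{Volume Expansion of a Matrix}

We write $\abs{\cdot}$ for Euclidean norms and for the operator norms of linear and bilinear maps, $\vol$ for Lebesgue measure and $B$ for the closed unit ball of $\R^d$. For a $d\times d$ matrix $A$ with transpose $A^*$ and singular values $s_1,\dots,s_d$ let
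\[
J(A):=\det(I+A^*A)^{1/2}=\prod_{i=1}^d(1+s_i^2)^{1/2}=J(A^*).
\]
The ellipsoid $AB$ has semi-axes $s_i$, so $2B+AB$ lies in a box with sides $2(2+s_i)\le5(1+s_i^2)^{1/2}$. Hence
\begin{equation}\label{eq:ellipsoid}
\vol(2B+AB)\le5^dJ(A).
\end{equation}
We will use two constants that depend on the dimension only:
\[
\kappa:=(5\sqrt d)^d,\qquad c:=\log\kappa+(d+2)\log2.
\]

\section{Random Dynamical Systems, Entropy and Exponents}\label{sec:rds}

\subsection{Random Dynamical Systems}

Let $\Omega$ be the space of $C^2$ maps of $\R^d$ into itself, with the topology of locally uniform convergence of the derivatives up to order two. Let $\nu$ be a Borel probability measure on $\Omega$. For $\omega=(f_0(\omega),f_1(\omega),\dots)\in\Omega^\N$ put
\[
f^0_\omega:=\id,\qquad f^n_\omega:=f_{n-1}(\omega)\circ\dots\circ f_0(\omega).
\]
We fix a Borel probability measure $\mu$ on $\R^d$ which is \emph{invariant}, meaning that $\int\mu(f^{-1}(\cdot))\dx\nu(f)=\mu$. With $\tau$ the left shift, the skew product $F(\omega,x):=(\tau\omega,f_0(\omega)x)$ then preserves the measure $\PP:=\nu^\N\times\mu$ on $\Omega^\N\times\R^d$. For $N\ge1$ let $\nu_N$ be the law of $f^N_\omega$. The measure $\mu$ is invariant for $\nu_N$ as well.

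Let $\rho(f,x)$ be the largest $r\in(0,1]$ such that
\[
\abs{D_yf}\le1/r\quad\text{and}\quad\abs{D^2_yf}\le1/r\qquad\text{whenever }\abs{y-x}\le r.
\]
The sets $\{\rho\ge r\}$ are closed, so $\rho$ is measurable. We impose a single integrability condition.

\begin{ass}
$\log\rho\in\mathcal L^1(\nu\times\mu)$.
\end{ass}

\begin{lemma}\label{lem:iterate}
If Assumption A holds for $\nu$, then it holds for every $\nu_N$.
\end{lemma}

\begin{proof}
Let $\rho_1=\rho(f,x)$, $\rho_2=\rho(g,fx)$ and $r=\rho_1^2\rho_2/2$. If $\abs{y-x}\le r$, then $\abs{fy-fx}\le r/\rho_1\le\rho_2$, and the chain rule gives
\[
\abs{D_y(g\circ f)}\le\frac1{\rho_1\rho_2}\le\frac1r,\qquad
\abs{D^2_y(g\circ f)}\le\frac1{\rho_1^2\rho_2}+\frac1{\rho_1\rho_2}\le\frac1r.
\]
Thus $\rho(g\circ f,x)\ge\rho_1^2\rho_2/2$. The claim follows by induction on $N$, since $F$ preserves $\PP$.
\end{proof}

\subsection{Entropy of Random Maps}

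A partition $\alpha$ of $\Omega^\N\times\R^d$ has sections $\alpha_\omega$, which are partitions of $\R^d$. A partition of $\R^d$ is regarded as a partition of the product with constant sections. Put
\[
\alpha^n:=\bigvee_{j=0}^nF^{-j}\alpha,\qquad
\bar H(\alpha|\beta):=\int H_\mu(\alpha_\omega|\beta_\omega)\dx\nu^\N(\omega).
\]
Lemma \ref{lem:basic} carries over to $\bar H$ by integration, with dominated convergence for iii). The number $\bar H(\alpha|\beta)$ is the conditional entropy under $\PP$ of $\alpha$ given $\beta$ and the $\sigma$-algebra $\sigma_0$ generated by $\omega$. Since $F$ preserves $\PP$ and $F^{-1}\sigma_0\subset\sigma_0$, we have
\begin{equation}\label{eq:shift}
\bar H(F^{-1}\alpha|F^{-1}\beta)\le\bar H(\alpha|\beta).
\end{equation}
In particular the limit in the following definition from \cite{Kifer86} exists by subadditivity.

\begin{definition}
For a finite partition $\xi$ of $\R^d$ let
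\[
h_\mu(\nu,\xi):=\lim_{n\to\infty}\frac1n\bar H(\xi^{n-1})=\lim_{n\to\infty}\frac1n\int H_\mu\Big(\bigvee_{j=0}^{n-1}(f^j_\omega)^{-1}\xi\Big)\dx\nu^\N(\omega).
\]
The entropy of the system is $h_\mu(\nu):=\sup_\xi h_\mu(\nu,\xi)$.
\end{definition}

We assume nothing about the tails of $\mu$, so a partition into cubes may have infinite entropy. The first two parts of the next lemma allow us to use such partitions nevertheless. The third part is the usual power rule.

\begin{lemma}\label{lem:entropy}
\begin{enumerate}
\item If $\eta$ is a partition of $\Omega^\N\times\R^d$ with $\bar H(F^{-1}\eta|\eta)<\infty$, then $\limsup_n\frac1n\bar H(\eta^n|\eta)\le h_\mu(\nu)$.
\item For such $\eta$ and every finite partition $\xi$ of $\R^d$ we have $h_\mu(\nu,\xi)\le\bar H(F^{-1}\eta|\eta)+\bar H(\xi|\eta)$.
\item $h_\mu(\nu_N)=Nh_\mu(\nu)$ for all $N\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
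Let $(\zeta_l)$ be an increasing sequence of finite partitions of $\R^d$ generating the Borel sets.

i) For any finite partition $\zeta$ of $\R^d$, Lemma \ref{lem:basic} i) and \eqref{eq:shift} give
\begin{equation}\label{eq:chain}
\bar H(\eta^n|\eta)\le\bar H(\zeta^n)+\sum_{j=0}^{n-1}\bar H(F^{-j-1}\eta|\eta^j\vee\zeta^n)\le\bar H(\zeta^n)+n\bar H(F^{-1}\eta|\eta\vee\zeta).
\end{equation}
Take $\zeta=\zeta_l$, divide by $n$ and let $n\to\infty$. Then let $l\to\infty$ and use Lemma \ref{lem:basic} iii).

ii) By \eqref{eq:chain} with trivial $\zeta$,
\[
\bar H(\xi^n|\eta)\le\bar H(\eta^n|\eta)+\bar H(\xi^n|\eta^n)\le n\bar H(F^{-1}\eta|\eta)+(n+1)\bar H(\xi|\eta).
\]
Given $\eps>0$, merge all but finitely many cells of $\eta$ into one set of measure at most $\eps$, and call the resulting finite partition $\beta$. The merged set contributes at most $\eps\log\#\xi^n$ to $\bar H(\xi^n|\beta)$, and the other cells contribute at most $\bar H(\xi^n|\eta)$. Hence
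\[
\bar H(\xi^n)\le\log\#\beta+\bar H(\xi^n|\eta)+\eps(n+1)\log\#\xi.
\]
Divide by $n$, let $n\to\infty$ and then $\eps\to0$.

iii) For finite $\zeta$ we have $h_\mu(\nu_N,\zeta)=\lim_n\frac1n\bar H(\bigvee_{j<n}F^{-jN}\zeta)\le Nh_\mu(\nu,\zeta)$. Conversely, for finite $\xi$,
\[
\bar H(\xi^{nN-1})\le\bar H\Big(\bigvee_{j<n}F^{-jN}\zeta_l\Big)+n\bar H(\xi^{N-1}|\zeta_l).
\]
So $Nh_\mu(\nu,\xi)\le h_\mu(\nu_N)+\bar H(\xi^{N-1}|\zeta_l)$, and the last term tends to $0$ as $l\to\infty$.
\end{proof}

\subsection{Lyapunov Exponents}

Since $\log^+\abs{D_xf}\le-\log\rho(f,x)$, Assumption A allows us to apply the multiplicative ergodic theorem. We need only the following part of it, see \cite[Theorem 1.6]{Ruelle79}.

\begin{theorem}\label{thm:met}
If $\log^+\abs{D_xf_0(\omega)}\in\mathcal L^1(\PP)$, then the matrices $\big((D_xf^n_\omega)^*D_xf^n_\omega\big)^{1/2n}$ converge for $\PP$-almost every $(\omega,x)$.
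\end{theorem}

The logarithms $\lambda^{(i)}\in[-\infty,\infty)$ of the distinct eigenvalues of the limit are the Lyapunov exponents, and we denote their multiplicities by $m_i$. Put
\[
\chi:=\sum_i(\lambda^{(i)})^+m_i,\qquad\Lambda(\nu):=\int\chi\dx\PP,\qquad a(\nu):=\int\log J(D_xf_0(\omega))\dx\PP.
\]
The expression for $J$ in terms of singular values shows that
\begin{equation}\label{eq:pointwise}
\frac1n\log J(D_xf^n_\omega)\longrightarrow\chi(\omega,x)\qquad\PP\text{-almost everywhere}.
\end{equation}
The functions on the left are non-negative and bounded by the Birkhoff averages of the integrable function $d\log2+d\log^+\abs{D_xf_0(\omega)}$. They are therefore uniformly integrable, and we obtain
\begin{equation}\label{eq:mean}
\lim_{n\to\infty}\frac{a(\nu_n)}n=\Lambda(\nu)<\infty,\qquad\text{and hence}\qquad\Lambda(\nu_N)=N\Lambda(\nu).
\end{equation}

\subsection{Pesin's Formula}

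\begin{theorem}\label{thm:main}
Let $\nu$ be a Borel probability measure on $\Omega$ with an invariant probability measure $\mu$, and suppose that Assumption A holds. If $\mu$ is absolutely continuous with respect to Lebesgue measure, then
\[
h_\mu(\nu)=\int\sum_i(\lambda^{(i)})^+m_i\dx\PP.
\]
\end{theorem}

The proof is given in Section \ref{sec:proof}.

\begin{remark}
This contains \cite[Theorem 3.8]{Biskamp12}. There $\nu$ is carried by $C^2$ diffeomorphisms. Assumption 1 and the first half of Assumption 2 of that paper imply that $\log^+\abs{D_xf}$ and $\log^+L(f,x)$ belong to $\mathcal L^1(\nu\times\mu)$, where $L(f,x):=\sup_{\abs{y-x}<1}\abs{D^2_yf}$. By the mean value inequality,
\[
1/\rho(f,x)\le1+\abs{D_xf}+L(f,x),
\]
so Assumption A holds. The remaining assumptions of \cite{Biskamp12} are not needed. The integral is written there with respect to $\mu$, because the exponents and multiplicities almost surely depend on $x$ alone \cite[Theorem I.3.2]{Liu95}.
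\end{remark}

\section{A Tube around the Orbit Segments}\label{sec:tube}

This section involves neither randomness nor an invariant measure. Fix $n\ge1$ and maps $g_0,\dots,g_{n-1}\in\Omega$. For $x\in\R^d$ write
\[
x_0:=x,\qquad x_{j+1}:=g_j(x_j),\qquad A_j(x):=D_{x_j}g_j,\qquad V_j(x):=A_{j-1}(x)\cdots A_0(x),
\]
with $V_0(x):=I$. Thus $V_j(x)$ is the derivative of $x\mapsto x_j$.

\begin{proposition}\label{prop:tube}
For $0\le j\le n$ let $0<r_j\le\delta$ and let $K_j\subset\R^d$ be a convex set of diameter at most $r_j$. Assume that $\abs{D^2g_j}\le1/r_j$ on $K_j$ for $j<n$. Let $C$ be a Borel set such that $x_j\in K_j$ for all $x\in C$ and $0\le j\le n$. Then for every $p\in C$
\[
\int_CJ(V_n(x))^2\dx x\le(10\delta)^d\prod_{j=0}^{n-1}\kappa\Big(\frac\delta{r_j}\Big)^dJ(A_j(p)).
\]
\end{proposition}

\begin{proof}
For $u=(u_0,\dots,u_{n-1})\in(\R^d)^n$ define $W_xu\in(\R^d)^{n+1}$ by
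\[
(W_xu)_j:=u_{j-1}-A_j(x)^*u_j,\qquad0\le j\le n,
\]
where the first term is omitted for $j=0$ and the second for $j=n$. For every $v=(v_0,\dots,v_n)$ we then have
\begin{equation}\label{eq:adjoint}
\sprod{W_xu,v}=\sum_{j=0}^{n-1}\sprod{u_j,\,v_{j+1}-A_j(x)v_j}.
\end{equation}
Deleting the component $j=0$ from $W_x$ leaves a square matrix $W'_x$. It is block triangular with identity blocks on the diagonal, so $\det W'_x=1$. We study the $C^1$ map
\[
T:\R^d\times(\R^d)^n\to(\R^d)^{n+1},\qquad T(x,u):=(x_0,\dots,x_n)+W_xu,
\]
on the set $C\times U$, where $U:=\{u:\abs{u_j}\le r_j/2\text{ for all }j<n\}$.

\emph{Step 1. $T$ is injective on $C\times U$.} Let $y=T(x,u)$ with $(x,u)\in C\times U$. Take any $x'\in C$ and put $v_j:=x'_j-x_j$. Taylor's formula on the convex set $K_j$ gives $\abs{v_{j+1}-A_j(x)v_j}\le\abs{v_j}^2/(2r_j)$. By \eqref{eq:adjoint} it follows that $\sprod{W_xu,v}\le\abs v^2/4$. Consequently
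\[
\sum_{j=0}^n\abs{y_j-x'_j}^2=\abs{W_xu-v}^2\ge\abs{W_xu}^2+\frac12\abs v^2\ge\sum_{j=0}^n\abs{y_j-x_j}^2+\frac12\abs{x'-x}^2.
\]
So $x$ is the unique point of $C$ whose orbit segment is nearest to $y$. Thus $y$ determines $x$. It then determines $u$, because $W'_x$ is invertible.

\emph{Step 2. $\det DT(x,u)\ge2^{-d}J(V_n(x))^2$ on $C\times U$.} Let $V:\R^d\to(\R^d)^{n+1}$ be the column with blocks $V_0(x),\dots,V_n(x)$. The vector $A_j(x)^*u_j$ is the gradient of $\sprod{u_j,g_j(\cdot)}$ at $x_j$. The Hessian $S_j$ of this function at $x_j$ is symmetric, and $\abs{S_j}\le\abs{u_j}/r_j\le1/2$. With $S:=\diag(S_0,\dots,S_{n-1},0)$ we have
\[
DT(x,u)=\begin{pmatrix}(I-S)V&W_x\end{pmatrix}.
\]
Since $V_{j+1}=A_jV_j$, equation \eqref{eq:adjoint} shows that $V^*W_x=0$. Since $V_0=I$, the linear map $R(y):=(V^*y,y_1,\dots,y_n)$ has determinant $1$. Now
\[
R\cdot DT(x,u)=\begin{pmatrix}V^*(I-S)V&0\\ \ast&W'_x\end{pmatrix},
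\]
so $\det DT(x,u)=\det(V^*(I-S)V)$. The claim follows from the inequalities of positive definite matrices
\[
V^*(I-S)V\ge\tfrac12V^*V\ge\tfrac12(I+V_n^*V_n).
\]

\emph{Step 3. Comparison of volumes.} Let $y=T(x,u)$ with $(x,u)\in C\times U$. For $j<n$,
\[
y_j-p_j=(x_j-p_j)+u_{j-1}-(A_j(x)-A_j(p))^*u_j-A_j(p)^*u_j.
\]
We have $\abs{A_j(x)-A_j(p)}\le1$, so the first three terms have norms at most $\delta$, $\delta/2$ and $\delta/2$. Hence $y_j\in p_j+\delta(2B+A_j(p)^*B)$ for $j<n$, and likewise $y_n\in p_n+2\delta B$. By \eqref{eq:ellipsoid},
\[
\vol T(C\times U)\le(5\delta)^d\prod_{j=0}^{n-1}(5\delta)^dJ(A_j(p)).
\]
On the other hand, a ball of radius $r_j/2$ contains a cube of side $r_j/\sqrt d$. So Steps 1 and 2 and the change of variables formula give
\[
\vol T(C\times U)=\int_{C\times U}\det DT\dx x\dx u\ge2^{-d}\prod_{j=0}^{n-1}\Big(\frac{r_j}{\sqrt d}\Big)^d\int_CJ(V_n(x))^2\dx x.
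\]
The two estimates together prove the proposition.
\end{proof}

\section{Construction of the Partition}\label{sec:partition}

From now on we suppose that Assumption A holds. Let $\D_i$ be the partition of $\R^d$ into the half-open cubes of the grid $2^{-i}d^{-1/2}\Z^d$. These cubes have diameter $2^{-i}$. For an integer $l\ge0$ put $\delta:=2^{-l}$ and
\[
k(\omega,x):=\min\{i\ge0:2^{-l-i}\le\rho(f_0(\omega),x)\}.
\]
We have $k\le1-\log_2\rho$, and $k\to0$ pointwise as $l\to\infty$. By dominated convergence, all sufficiently large $l$ satisfy
\begin{equation}\label{eq:k}
\int k\dx\PP\le1.
\end{equation}
Fix such an $l$. Let $K(\omega,x)$ be the cube of $\D_{l+k(\omega,x)}$ containing $x$. Its diameter $r(\omega,x)=2^{-k(\omega,x)}\delta$ is at most $\rho(f_0(\omega),x)$, so
\begin{equation}\label{eq:cube}
\abs{D^2f_0(\omega)}\le1/r(\omega,x)\quad\text{on }K(\omega,x).
\end{equation}
Let $\eta$ be the partition of $\Omega^\N\times\R^d$ according to the value of $K(\omega,x)$. It is countable and refines $\D_l$.

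\begin{lemma}\label{lem:onestep}
$\bar H(F^{-1}\eta|\eta)\le a(\nu)+c$.
\end{lemma}

\begin{proof}
Let $p_i:=\PP(k=i)$. By Jensen's inequality and \eqref{eq:k}, the partition into level sets of $k$ has entropy $-\sum_ip_i\log p_i\le\sum_ip_i\log2^{i+1}\le2\log2$. Given $k$ and $\D_l(x)$, there are at most $2^{dk}$ possibilities for $K(\omega,x)$. Hence, by Lemma \ref{lem:basic} and \eqref{eq:k},
\[
\bar H(\eta|\D_l)\le(d+2)\log2.
\]

Next write $f=f_0(\omega)$ and $A=D_xf$. For $y\in K(\omega,x)$ we have $\abs{y-x}\le\delta$, and \eqref{eq:cube} gives $\abs{fy-fx-A(y-x)}\le\delta$. Every cube of $\D_l$ meeting $f(K(\omega,x))$ therefore lies in $fx+\delta(2B+AB)$. Each has volume $(\delta/\sqrt d)^d$, so by \eqref{eq:ellipsoid} there are at most $\kappa J(A)$ of them. Since $\eta_\omega(x)\subset K(\omega,x)$, Lemma \ref{lem:basic} ii) yields
\[
\bar H(F^{-1}\D_l|\eta)\le a(\nu)+\log\kappa.
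\]
Finally, $\bar H(F^{-1}\eta|\eta)\le\bar H(F^{-1}\D_l|\eta)+\bar H(F^{-1}\eta|F^{-1}\D_l)$, and by \eqref{eq:shift} the last term is at most $\bar H(\eta|\D_l)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first prove both inequalities up to an error, and then remove the errors by passing to iterates.

\subsection{The Estimate from Below}

\begin{proposition}\label{prop:below}
If Assumption A holds and $\mu$ is absolutely continuous, then
\[
h_\mu(\nu)\ge2\Lambda(\nu)-a(\nu)-c.
\]
\end{proposition}

\begin{proof}
Take $\eta$ from Section \ref{sec:partition} and put
\[
\psi(\omega,x):=\log\kappa+d\,k(\omega,x)\log2+\log J(D_xf_0(\omega)).
\]
This function is non-negative, and $\int\psi\dx\PP\le a(\nu)+c$ by \eqref{eq:k}. In view of \eqref{eq:cube}, Proposition \ref{prop:tube} applies with
\[
g_j=f_j(\omega),\quad K_j=K(F^j(\omega,x)),\quad r_j=r(F^j(\omega,x)),\quad C=\eta^n_\omega(x),\quad p=x.
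\]
It gives
\begin{equation}\label{eq:In}
I_n(\omega,x):=\int_{\eta^n_\omega(x)}J(D_yf^n_\omega)^2\dx y\le10^d\exp\sum_{j=0}^{n-1}\psi(F^j(\omega,x)).
\end{equation}

To pass from volume to $\mu$, define
\[
q_n(\omega,x):=\mu(\eta^n_\omega(x))\,\frac{J(D_xf^n_\omega)^2}{I_n(\omega,x)}
\]
on the cells of positive $\mu$-measure, and $q_n:=0$ on the other cells, whose union is a $\mu$-null set. The denominator is positive because $J\ge1$ and $\mu\ll\vol$. Integrating cell by cell, we find $\int q_n(\omega,x)\dx x=1$ for every $\omega$. So $\sum_nn^{-2}q_n(\omega,\cdot)$ is finite Lebesgue almost everywhere, and hence $\mu$-almost everywhere. For $\PP$-almost every $(\omega,x)$ we thus have $0<q_n\le n^2$ for all large $n$, and then \eqref{eq:In} yields
\[
-\log\mu(\eta^n_\omega(x))\ge2\log J(D_xf^n_\omega)-\sum_{j=0}^{n-1}\psi(F^j(\omega,x))-\log(10^dn^2).
\]
Let $\bar\psi$ be the limit of the Birkhoff averages of $\psi$. Using \eqref{eq:pointwise} and $\mu(\eta_\omega(x))>0$, we get
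\[
\liminf_{n\to\infty}\frac1n\log\frac{\mu(\eta_\omega(x))}{\mu(\eta^n_\omega(x))}\ge2\chi(\omega,x)-\bar\psi(\omega,x)\qquad\PP\text{-almost everywhere}.
\]
The functions on the left are non-negative, and their integrals are $\frac1n\bar H(\eta^n|\eta)$. By Lemma \ref{lem:onestep} we may apply Lemma \ref{lem:entropy} i). Together with Fatou's lemma it gives
\[
h_\mu(\nu)\ge\liminf_{n\to\infty}\frac1n\bar H(\eta^n|\eta)\ge2\Lambda(\nu)-\int\psi\dx\PP\ge2\Lambda(\nu)-a(\nu)-c.\qedhere
\]
\end{proof}

\subsection{The Estimate from Above}

\begin{proposition}\label{prop:above}
If Assumption A holds, then $h_\mu(\nu)\le a(\nu)+c$.
\end{proposition}

\begin{proof}
Let $\xi$ be a finite partition of $\R^d$. For every large $l$ the partition $\eta$ of Section \ref{sec:partition} refines $\D_l$, so Lemma \ref{lem:entropy} ii) and Lemma \ref{lem:onestep} give
\[
h_\mu(\nu,\xi)\le a(\nu)+c+H_\mu(\xi|\D_l).
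\]
By Lemma \ref{lem:basic} iii) the last term tends to $0$ as $l\to\infty$.
\end{proof}

\subsection{Passage to Iterates}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:iterate}, Propositions \ref{prop:below} and \ref{prop:above} apply to $\nu_N$ for every $N\ge1$, with the same constant $c$. Lemma \ref{lem:entropy} iii) and \eqref{eq:mean} turn them into
\[
2\Lambda(\nu)-\frac{a(\nu_N)+c}N\le h_\mu(\nu)\le\frac{a(\nu_N)+c}N.
\]
By \eqref{eq:mean} both bounds converge to $\Lambda(\nu)$ as $N\to\infty$. Hence $h_\mu(\nu)=\Lambda(\nu)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bahnmueller95}
J.~Bahnm\"uller and T.~Bogensch\"utz, \emph{A Margulis--Ruelle inequality for random dynamical systems}, Arch. Math. (Basel) \textbf{64} (1995), 246--253.

\bibitem{Bargen10}
H.~van Bargen, \emph{Ruelle's inequality for isotropic Ornstein--Uhlenbeck flows}, Stoch. Dyn. \textbf{10} (2010), 143--154.

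\bibitem{Biskamp12}
M.~Biskamp, \emph{Pesin's formula for random dynamical systems on $\R^d$}, arXiv:1201.1191, 2012.

\bibitem{BCJ26}
E.~Bru\'e, M.~Colombo, and C.~J.~P. Johansson, \emph{Pesin's entropy formula for non-smooth maps and flows}, arXiv:2612.11268, 2026.

\bibitem{DN26}
\emph{The Downarowicz--Newhouse bound for symbolic extension entropy}, arXiv:2612.32212, 2026.

\bibitem{Farmer91}
J.~D. Farmer and J.~J. Sidorowich, \emph{Optimal shadowing and noise reduction}, Phys. D \textbf{47} (1991), 373--392.

\bibitem{Federer59}
H.~Federer, \emph{Curvature measures}, Trans. Amer. Math. Soc. \textbf{93} (1959), 418--491.

\bibitem{Gromov03}
M.~Gromov, \emph{On the entropy of holomorphic maps}, Enseign. Math. (2) \textbf{49} (2003), 217--235.

\bibitem{Kifer86}
Y.~Kifer, \emph{Ergodic theory of random transformations}, Birkh\"auser, Boston, 1986.

\bibitem{Ledrappier88}
F.~Ledrappier and L.-S. Young, \emph{Entropy formula for random transformations}, Probab. Theory Related Fields \textbf{80} (1988), 217--240.

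\bibitem{Lian26}
Z.~Lian and J.~Zhang, \emph{The Brin--Katok local entropy formula for non-compact random dynamical systems and an application}, arXiv:2611.01896, 2026.

\bibitem{Liao20}
G.~Liao and N.~Qiu, \emph{Margulis--Ruelle inequality for general manifolds}, arXiv:2011.05711, 2020.

\bibitem{Liu98}
P.-D. Liu, \emph{Pesin's entropy formula for endomorphisms}, Nagoya Math. J. \textbf{150} (1998), 197--209.

\bibitem{Liu95}
P.-D. Liu and M.~Qian, \emph{Smooth ergodic theory of random dynamical systems}, Lecture Notes in Mathematics, vol. 1606, Springer, Berlin, 1995.

\bibitem{Mane81}
R.~Ma\~n\'e, \emph{A proof of Pesin's formula}, Ergodic Theory Dynam. Systems \textbf{1} (1981), 95--102; errata, \textbf{3} (1983), 159--160.

\bibitem{Pesin77}
Ja.~B. Pesin, \emph{Characteristic Ljapunov exponents, and smooth ergodic theory}, Uspehi Mat. Nauk \textbf{32} (1977), no.~4, 55--112.

\bibitem{Riquelme15}
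F.~Riquelme, \emph{Counterexamples to Ruelle's inequality in the noncompact case}, arXiv:1510.05031, 2015.

\bibitem{Rohlin67}
V.~A. Rohlin, \emph{Lectures on the entropy theory of transformations with invariant measure}, Uspehi Mat. Nauk \textbf{22} (1967), no.~5, 3--56.

\bibitem{Ruelle78}
D.~Ruelle, \emph{An inequality for the entropy of differentiable maps}, Bol. Soc. Brasil. Mat. \textbf{9} (1978), 83--87.

\bibitem{Ruelle79}
D.~Ruelle, \emph{Ergodic theory of differentiable dynamical systems}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{50} (1979), 27--58.

\end{thebibliography}

\end{document}
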